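\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}

\newcommand{\bS}{{\bf S}}
\newcommand{\bV}{{\bf V}}
\newcommand{\B}{{\bf B}}
\newcommand{\Vines}{{\bf Vines}}
\newcommand{\Mon}{{\bf Mon}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Quasi-commutative algebras in higher categories}
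\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
In any monoidal $\infty$-category, monoids commutative with respect to a coherent and possibly non-invertible
Yang-Baxter operator are shown to be the same as cosimplicial monoids with invertible Segal maps. In a $(d,1)$-category
the first $d+2$ components suffice, and so do the first $d+1$ components subject to one equation. The equation cannot be
dropped for any $d$, but for groups two components are always enough.
\end{abstract}
\tableofcontents

\section{Introduction}
In categorical terms, this paper determines what becomes of the category of pruned trees of height 2 when one inverts
only the maps which are the identity on leaves, and what is lost by bounding the size of the branches. Davydov
\cite{da} inverted all maps bijective on leaves and obtained the category of vines, the free braided monoidal category
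on a commutative monoid. We show that inverting the smaller class gives the category of {\em positive} vines, even when
the localisation is taken among $\infty$-categories. For functors to a $(d,1)$-category, branches with at most $d+2$
leaves are enough. With at most $d+1$ leaves exactly one monoidal relation is missing.

In algebraic terms, the main theorem of \cite{da} identifies quasi-commutative monoids in an ordinary monoidal category
with cosimplicial monoids in which all {\em covering maps} are invertible, and with their truncations of length 3.
Theorem \ref{main} extends this to every monoidal $(d,1)$-category, $1\leq d\leq\infty$, with length $d+2$ in place
of 3. Only one covering map in each degree has to be invertible, and the Yang-Baxter operator is then allowed to be
singular. For finite $d$ the last component can be replaced by a single equation, indexed by a permutohedron, which for
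$d=1$ is the Yang-Baxter equation. This equation is not automatic for any $d$, so the length $d+2$ is optimal
(theorem \ref{sharp}). The same holds for braided and nearly commutative monoids. For groups length 2 suffices whatever
$d$ is (theorem \ref{groups}). In the appendix we prove that $d+2$ is also the optimal length for trees of any height
$n\geq2$.

The closest result after \cite{da} is due to Cepek \cite{ce}, who builds on Ayala and Hepworth \cite{ah} (see also
Batanin \cite{ba}). She identifies the $\infty$-categorical localisation of trees of height $n$ at all maps bijective on
leaves with the exit-path category of the unital Ran space of $\mathbb R^n$. Up to variance, pruning and the monoidal
structure, her case $n=2$ is the untruncated and invertible part of theorem \ref{main}, and we do not claim that part as
new. Our contributions are the non-invertible case, the truncation bound, the single obstruction and the optimality. For
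$d=1$ these are close to the arguments of \cite{da} and to Cheng's iterated distributive laws \cite{ch}. For braids
alone, without multiplication and unit, coherent presentations were given by Deligne \cite{de2}, Dobrinskaya, and Tao
and Travkin (see \cite{tt}), and in low dimension by Gaussent, Guiraud and Malbos \cite{ggm}. Barkan \cite{bar} proved
the arity bound $d+2$ for $E_n$-monoids, and Liu \cite{liu} gave related bounds for $E_n$-algebras. In those two papers
the ambient category is symmetric monoidal. Here it has no braiding, and the Yang-Baxter operator with all its
coherences has to be constructed.

\section{Trees and positive vines}
This section fixes the language and collects the formal part of the argument.

We use $\infty$-categories as in \cite{htt,ha}, so limits of spaces are homotopy limits. For $1\leq d\leq\infty$ let
$\cS_{<d}$ be the $\infty$-category of $(d-1)$-truncated spaces. A {\em $d$-category} is an $\infty$-category with
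mapping spaces in $\cS_{<d}$. Thus 1-categories are ordinary categories, and $d=\infty$ is no restriction. An
$r$-connected space, $r\geq-1$, is non-empty, and $\infty$-connected means contractible. A monomorphism of spaces is an
inclusion of components. We write $\Fun^\otimes$ for the $\infty$-category of strong monoidal functors, $\Mon(\cC)$ for
that of associative algebras in $\cC$, and $[n]=\{1,\dots,n\}$.

\subsection{Complexes of monoids}
Here we encode the three kinds of complexes used in \cite{da} as monoidal functors on trees.

Call a map of finite ordered sets {\em admissible} if it is monotone (the {\em cosimplicial} case), strictly monotone
(the {\em semi-cosimplicial} case) or arbitrary (the {\em symmetric} case). We treat the three cases together. For
$2\leq k\leq\infty$ let $I_k$ be the category of the sets $[n]$, $1\leq n\leq k$, and admissible maps. A {\em complex of
length $k$} in a monoidal $\infty$-category $\cC$ is a functor $A:I_k\to\Mon(\cC)$, $[n]\mapsto A^n$.

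For a small category $I$ let $\Delta\wr I$ be the category of finite sequences of objects of $I$. A morphism
$(i_1,\dots,i_r)\to(j_1,\dots,j_s)$ is a monotone map $g:[r]\to[s]$ together with arrows $i_a\to j_{g(a)}$. The tensor
product is concatenation.

\begin{lem}\label{env}
$\Fun^\otimes(\Delta\wr I,\cC)\simeq\Fun(I,\Mon(\cC))$.
\end{lem}
\begin{proof}
The category $\Delta\wr I$ is the monoidal envelope of the operad
${\cal K}=I^{\amalg}\times_{{\rm Fin}_*}{\rm Ass}^\otimes$ over ${\rm Ass}^\otimes$. Hence the left side consists of the
operad maps ${\cal K}\to\cC^\otimes$ over ${\rm Ass}^\otimes$ \cite[2.2.4.9]{ha}. For every $\infty$-operad ${\cal O}$
there is a natural equivalence $\Alg_{\cal K}({\cal O})\simeq\Fun(I,\Alg_{\rm Ass}({\cal O}))$ \cite[2.4.3.18]{ha}. Apply
it to $\cC^\otimes\to{\rm Ass}^\otimes$ and take fibres.
\end{proof}

So a complex of length $k$ is a monoidal functor $A:\cT_k\to\cC$, where $\cT_k=\Delta\wr I_k$. An object of $\cT_k$ is a
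{\em tree}: a set $[m]$ of leaves cut into non-empty intervals, the {\em branches}, of size at most $k$. We write it as
$(m,K)$, where $K\subset[m-1]$ is the set of $i$ such that $i$ and $i+1$ lie on one branch. The tree with $n$ leaves and
one branch is denoted $\langle n\rangle$. A morphism is determined by its effect on leaves. If $\pi$ sends each leaf of
$T$ to its branch, then a map of leaves $f$ is a morphism $(m,K)\to T$ if and only if $\pi f$ is monotone and $K$ is
contained in
$${\rm Asc}(f)=\{i:\ \pi f(i)=\pi f(i+1)\ \mbox{and $f$ is admissible on}\ \{i,i+1\}\}.$$

Let $\cQ$ be the class of morphisms bijective on leaves, and $\cQ_0$ the class of those which are the identity on
leaves. The {\em covering condition} of \cite{da} says that $A$ inverts $\cQ$. For a permutation $w\in\Sigma_n$ let
$c_w:(n,\emptyset)\to\langle n\rangle$ be the corresponding morphism, and let $s_i$ be the transposition of $i,i+1$.

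\begin{defi}
A complex $A$ of length $k$ is {\em Segal} if the maps $A(c_1):(A^1)^{\otimes n}\to A^n$, $n\leq k$, are invertible. Its
{\em operator} is the endomorphism $R=A(c_1)^{-1}A(c_{s_1})$ of $A^1\otimes A^1$.
\end{defi}

\begin{lem}\label{cov}
A complex is Segal if and only if it inverts $\cQ_0$. It satisfies the covering condition if and only if it is Segal and
$R$ is invertible.
\end{lem}
\begin{proof}
The morphism $(m,\emptyset)\to(m,K)$ of $\cQ_0$ is a tensor product of maps $c_1$, so the first claim follows by
two-out-of-three. In the same way, $A$ inverts $\cQ$ if and only if it inverts all $c_w$. Let $A$ be Segal with $R$
invertible. Then it inverts both $\id,s_i:(n,\emptyset)\to(n,\{i\})$. If $w(i)<w(i+1)$, their composites with
$w:(n,\{i\})\to\langle n\rangle$ are $c_w$ and $c_{ws_i}$. Induction on the length of $w$ finishes the proof.
\end{proof}

\subsection{Positive vines}
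Here we describe the monoidal categories with which trees will be compared.

Let $\B^+\Delta$ be the strict monoidal category generated by a monoid $([1],\mu,\iota)$ and an endomorphism $R$ of
$[2]=[1]\otimes[1]$, subject to
$$R_1R_2R_1=R_2R_1R_2,\qquad R(\iota\otimes1)=1\otimes\iota,\qquad R(1\otimes\iota)=\iota\otimes1,$$
$$R(1\otimes\mu)=(\mu\otimes1)R_2R_1,\qquad R(\mu\otimes1)=(1\otimes\mu)R_1R_2,$$
where $R_1=R\otimes1$ and $R_2=1\otimes R$. The category $\Vines^+$ of {\em positive vines} is its quotient by
$\mu R=\mu$. Adjoining $R^{-1}$ gives the categories $\B\Delta$ and $\Vines$ of \cite{da}. Let $\bS$ be the category of
the sets $[n]$, $n\geq0$, and all maps.

\begin{defi}
A {\em quasi-commutative}, {\em braided} or {\em nearly commutative} monoid in a monoidal $\infty$-category $\cC$ is a
monoidal functor to $\cC$ from $\Vines$, $\B\Delta$ or $\bS$ respectively. Monoidal functors from $\Vines^+$ and
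$\B^+\Delta$ are {\em lax quasi-commutative} and {\em lax braided} monoids.
\end{defi}
For ordinary $\cC$ the first three notions are those of \cite{da}, and ``lax'' means that $R$ need not be invertible.

Let $B_m^+$ be the positive braid monoid, with generators $x_i$. We use the following classical facts \cite{ga,de1}. The
monoid $B_m^+$ embeds in the braid group $B_m$, and every braid becomes positive after right multiplication by a power of
the half twist $\omega$. Each $w\in\Sigma_m$ has a unique positive lift $\bar w$ in which any two strands cross at most
once, and $\overline{uw}=\bar u\bar w$ when the lengths add. Let $\Sigma_K$ be generated by the $s_i$, $i\in K$, and let
$\omega_K$ be the lift of its longest element. A positive braid is left divisible by all $x_i$, $i\in K$, if and only if
it is left divisible by $\omega_K$.

\begin{lem}\label{nf}
Every morphism $[m]\to[n]$ of $\B^+\Delta$ is uniquely of the form $\delta\beta$, with $\delta$ monotone and
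$\beta\in B_m^+$. The morphisms of $\Vines^+$ are the classes of the equivalence relation generated by
\begin{equation}\label{rel}
\delta x_i\beta\sim\delta\beta\qquad\mbox{whenever}\quad\delta(i)=\delta(i+1).
\end{equation}
The same holds for $\B\Delta$ and $\Vines$, with $B_m$ in place of $B_m^+$.
\end{lem}
\begin{proof}
The defining relations move a braid to the right of a monotone map by cabling its strands, which gives existence.
Uniqueness in $\B\Delta$ is in \cite{ds} and \cite[section 2.2]{da}. It implies uniqueness in $\B^+\Delta$.

The relation (\ref{rel}) follows from $\mu R=\mu$ and includes it, so we must check that it generates a monoidal
congruence. It is clearly stable under tensoring, under composing with monotone maps on the left, and under composing
with braids on the right. For a braid $\alpha$ we have $\alpha\delta=\delta'\alpha'$, where $\alpha'$ moves the fibres of
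$\delta$ as blocks. Then $\alpha'x_i=x_j\alpha'$ for some $j$ with $\delta'(j)=\delta'(j+1)$, which settles braids on the
left. A monotone map on the right can be moved through $\beta$, becoming $\varepsilon$ say. Then
$x_i\varepsilon=\varepsilon'\alpha$, where $\alpha$ is a positive braid on the strands $\varepsilon^{-1}\{i,i+1\}$. The
map $\delta\varepsilon'=\delta\varepsilon$ is constant on these strands, so (\ref{rel}) removes $\alpha$.
\end{proof}

From now on $\bV$ denotes $\Vines^+$, $\B^+\Delta$ or $\bS$ in the cosimplicial, semi-cosimplicial or symmetric case. A
morphism $v$ of $\bV$ has an underlying map of sets $|v|$. A map $f:[m]\to[n]$ factors uniquely as $\delta w$, where
$\delta$ is monotone and $w$ is a permutation increasing on each fibre of $f$. Put $\bar f=\delta\bar w$. In the
symmetric case put $\bar f=f$.

\begin{lem}\label{fun}
The rule $f\mapsto\bar f$ is a monoidal functor $F:\cT_k\to\bV$, sending $\cQ_0$ to identities.
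\end{lem}
\begin{proof}
Only $\bar g\bar f=\overline{gf}$ in the non-symmetric cases needs an argument. Write $\bar g\bar f=\delta\beta$ by
cabling. Strands $a<b$ cross in $\beta$ once if $f(a)>f(b)$, and once more if $g$ strictly reverses the order of
$f(a),f(b)$. These cannot both happen: if $f(a)>f(b)$, then the two leaves lie on one branch, where $g$ is monotone. So
$\beta=\bar u$ for a permutation $u$ with $\delta u=gf$. In the semi-cosimplicial case $g$ is injective on branches, so
crossing strands have different images and $\delta\bar u=\overline{gf}$ by definition. In the cosimplicial case write
$u=u'w$ with lengths adding, where $u'$ preserves each fibre of $\delta$ and $w$ is increasing on the fibres of $gf$.
Then $\delta\bar u=\delta\bar w$ by (\ref{rel}).
\end{proof}

\subsection{Descent of monoidal functors}
Here we reduce questions about monoidal functors to questions about space-valued functors.

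Let $F:\cD\to\cP$ be a monoidal functor between small monoidal categories, surjective on objects. For
$G:\cD\to\cS_{<d}$ and $x\in\cD$, evaluation at the identity gives a map
$$\ev_x:\Nat(\cP(Fx,F-),G)\to G(x).$$

\begin{lem}\label{desc}
Suppose that all $\ev_x$ are monomorphisms whenever $G$ factors through $F$. Then for every monoidal $d$-category $\cC$
the restrictions
$$\Fun(\cP,\cC)\to\Fun(\cD,\cC),\qquad\Fun^\otimes(\cP,\cC)\to\Fun^\otimes(\cD,\cC)$$
are fully faithful. A (monoidal) functor $A$ is in the essential image if and only if all $\ev_x$ are equivalences for
all $G=\Map(c,A-)$, $c\in\cC$.
\end{lem}
\begin{proof}
The maps $\ev_x$ form the counit $F^*F_*G\to G$ of right Kan extension. For $G=F^*G'$ the counit is a monomorphism with a
section, hence an equivalence. Since $F^*$ is conservative, the unit is an equivalence too. So $F^*$ is fully faithful on
$\cS_{<d}$-valued functors, and its image consists of the $G$ with invertible counit. The Yoneda embedding gives the
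non-monoidal statement for any $d$-category $\cC$; a descended functor has representable values because $F$ is surjective
on objects.

Treating one variable at a time, we see that $\Fun(\cP^r,\cC^s)\to\Fun(\cD^r,\cC^s)$ is fully faithful for all $r,s$.
Regard a monoidal $\infty$-category as a simplicial $\infty$-category $r\mapsto\cC^r$. The space of monoidal functors
$\cD\to\cC$ is then the end of the spaces $\Map(\cD^r,\cC^s)$. So restriction is a monomorphism on spaces of monoidal
functors, and $A$ is in its image when all the components $\cD^r\to\cC^r\to\cC^s$ descend. This happens exactly when the
underlying functor of $A$ descends. The same statement for the arrow category of $\cC$ gives full faithfulness.
\end{proof}

\begin{cor}\label{inv}
Quasi-commutative monoids form the full subcategory of lax quasi-commutative monoids on which $R$ is invertible. The same
holds for braided monoids.
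\end{cor}
\begin{proof}
By lemma \ref{nf}, the restriction of $\Vines([m],-)$ to $\Vines^+$ is the colimit of the sequence of copies of
$\Vines^+([m],-)$ with transition maps $v\mapsto v\omega$. Indeed, any braid, and any finite chain of relations
(\ref{rel}), becomes positive after multiplication by a power of $\omega$. A sequential colimit of sets is a homotopy
colimit. So $\ev_{[m]}$ is an equivalence for every $G$ inverting the braids, and lemma \ref{desc} applies to
$\Vines^+\to\Vines$. The braided case is identical.
\end{proof}

\section{Lax quasi-commutative monoids}
\subsection{A resolution by permutohedra}
Here we compute the source of $\ev$ for $F:\cT_k\to\bV$ as a limit over a cell complex. In the non-symmetric cases this
complex is the positive part of the universal cover of the Salvetti complex \cite{de1,sa}. Its filtration by the size of
branches is the one studied in \cite{akm}, and we use length as a Morse function in the manner of \cite{bb}.

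Fix $m$. Let $M=B_m^+$, except in the symmetric case, where $M=\Sigma_m$ and $x_i=s_i$. For $\gamma\in M$ let
$D(\gamma)$ be the set of $i$ such that $\gamma=x_i\beta$ with $\beta$ shorter than $\gamma$. In all cases
$K\subset D(\gamma)$ if and only if $\gamma=\omega_K\gamma'$ with lengths adding.

Let $X$ be the set of pairs $(K,\gamma)$ with $K\subset D(\gamma)$. Put $(J,\beta)\leq(K,\gamma)$ if $J\subset K$ and
$\gamma=\bar w\beta$ for some $w\in\Sigma_K$ increasing on the branches of $(m,J)$. Such a $w$ is unique, and is a
morphism $(m,J)\to(m,K)$. By lemma \ref{fun} we get a poset and a functor
$$\Phi:X\to\cT_\infty,\qquad(K,\gamma)\mapsto(m,K).$$
The permutations $w$ above are the shortest representatives of the cosets $w\Sigma_J\subset\Sigma_K$. For each of them
$\bar w\omega_J$ is a left factor of $\omega_K$ with lengths adding, so it gives exactly one element below $(K,\gamma)$.
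Hence the elements $\leq(K,\gamma)$ form the poset of these cosets under inclusion. This is the face poset of a product of
permutohedra, a convex polytope of dimension $|K|$. We may therefore regard $X$ as a regular CW complex with vertices
$\gamma=(\emptyset,\gamma)$.

The faces of the cell $(K,\gamma)$ which contain the vertex $\gamma$ are the $(J,\gamma)$, $J\subset K$. The other faces
$(J,\beta)$ have $\beta$ shorter than $\gamma$; we call their union the {\em base} of the cell. For $K\neq\emptyset$ the
base is contractible, since radial projection from $\gamma$ identifies it with the vertex figure.

Let $T\in\cT_\infty$ have $n$ leaves and let $v\in\bV([m],[n])$. Denote by $X_{T,v}$ the set of cells $(K,\gamma)$ for
which there is a morphism $f:(m,K)\to T$ with $\bar f\gamma=v$. It is a subcomplex by lemma \ref{fun}. The morphism $f$
is unique, being equal to $f_\gamma=|v||\gamma|^{-1}$.

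\begin{lem}\label{contr}
The complex $X_{T,v}$ is contractible.
\end{lem}
\begin{proof}
Let $\gamma$ be a vertex of $X_{T,v}$ and put $K_\gamma=D(\gamma)\cap{\rm Asc}(f_\gamma)$. The cell $(K,\gamma)$ lies in
$X_{T,v}$ if and only if $K\subset K_\gamma$. Build $X_{T,v}$ by going through its vertices in order of non-decreasing
length, adding at each step all the cells $(K,\gamma)$. If $K_\gamma=\emptyset$ this adds an isolated point. Otherwise it
attaches the polytope $(K_\gamma,\gamma)$ along its base, which does not change the homotopy type. So every component of
$X_{T,v}$ is contractible, and it remains to show that there is exactly one.

In the symmetric case the vertices are the $\gamma$ for which $\pi v\gamma^{-1}$ is monotone. They form one coset
$\Sigma_K\gamma$, where the branches of $(m,K)$ are the non-empty fibres of this monotone map. So they are the vertices of
one cell of $X_{T,v}$.

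In the other cases, the vertices $\gamma$ with $f_\gamma$ monotone correspond to the expressions $v=\delta\gamma$. By
lemma \ref{nf} there is such a vertex, and it is unique in the semi-cosimplicial case. In the cosimplicial case any two
are linked by relations (\ref{rel}), each of which is an edge $(\{i\},x_i\beta)$ of $X_{T,v}$. Now let $\gamma$ be a
vertex such that $f=f_\gamma$ has $f(i)>f(i+1)$ for some $i$. These two leaves lie on one branch, so $fs_i$ is a morphism
$(m,\{i\})\to T$, and $\bar f=\overline{fs_i}\,x_i$ by lemma \ref{fun}. Thus $(\{i\},x_i\gamma)$ is an edge of $X_{T,v}$.
It joins $\gamma$ to a vertex whose map $fs_i$ has fewer inversions. Repeating this, we reach a vertex with monotone map.
\end{proof}

Let $X^k=\Phi^{-1}(\cT_k)$. It consists of the cells for which $K$ does not contain $k$ consecutive integers. In
particular it is a subcomplex containing the $(k-1)$-skeleton of $X$.

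\begin{prop}\label{res}
Let $k\geq d+1$. For every $G:\cT_k\to\cS_{<d}$ there is an equivalence
$$\Nat(\bV([m],F-),G)\simeq\lim_{X^k}G\Phi,$$
under which $\ev_{(m,\emptyset)}$ is the projection to the vertex $1$.
\end{prop}
\begin{proof}
The right side is $\Nat(L,G)$, where $L$ is the left Kan extension of the one-point functor along $\Phi:X^k\to\cT_k$. The
space $L(T)$ is the nerve of the comma category $\Phi/T$. The rule $(K,\gamma,f)\mapsto\bar f\gamma$ is a natural map
$L(T)\to\bV([m],FT)$, whose fibre over $v$ is $X_{T,v}\cap X^k$. This fibre contains the $d$-skeleton of the contractible
complex $X_{T,v}$, so it is $(d-1)$-connected. Hence $\bV([m],F-)$ is the $(d-1)$-truncation of $L$, and the two functors
have the same maps to $G$. The object $(\emptyset,1,\id)$ goes to the identity of $[m]$, which gives the last claim.
\end{proof}

\subsection{The permutohedron equation}
Here we compute the limit one vertex at a time and isolate the obstruction.

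Let $Y\subset X^k$ be a subcomplex, and enumerate its vertices in order of non-decreasing length. For a vertex $\gamma$
let $U_\gamma$ be the poset of cells $(J,\beta)\in Y$ with $\beta$ earlier than $\gamma$. Let $Z_\gamma$ be the poset of
cells $(K,\gamma)\in Y$ with $K\neq\emptyset$. Its nerve $|Z_\gamma|$ is a subdivided subcomplex of the simplex with
vertex set $D(\gamma)$. Put $U_\gamma^+=U_\gamma\cup Z_\gamma\cup\{\gamma\}$.

\begin{lem}\label{step}
Let $G$ be a space-valued functor on $\cT_k$ inverting $\cQ_0$. Then the restriction
$\lim_{U_\gamma\cup Z_\gamma}G\Phi\to\lim_{U_\gamma}G\Phi$ is an equivalence, and there is a pullback square
$$\begin{array}{ccc}
\lim_{U_\gamma^+}G\Phi&\longrightarrow&G(m,\emptyset)\\[2pt]
\downarrow&&\downarrow\\[2pt]
\lim_{U_\gamma\cup Z_\gamma}G\Phi&\longrightarrow&\Map(|Z_\gamma|,G(m,\emptyset))
\end{array}$$
whose right arrow sends a point to the constant map.
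\end{lem}
\begin{proof}
The elements of $U_\gamma$ below a cell of $Z_\gamma$ form its base, which is contractible. So the first claim follows
from Quillen's theorem A \cite[4.1.3.1]{htt}. The element $\gamma$ is minimal in $U_\gamma^+$, and the elements above it
are those of $Z_\gamma$. Hence the nerve of $U_\gamma^+$ is the union of the nerves of $U_\gamma\cup Z_\gamma$ and
$Z_\gamma\cup\{\gamma\}$, which meet in the nerve of $Z_\gamma$. This gives a pullback square of limits. The functor
$\Phi$ sends all arrows of $Z_\gamma\cup\{\gamma\}$ to $\cQ_0$, and this poset has least element $\gamma$. So $G\Phi$ is
constant on it with value $G(m,\emptyset)$.
\end{proof}

Let $k$ be finite and take $m=k+1$. The closed cell $\Pi=([k],\omega)$ is a permutohedron of dimension $k$, and its
boundary $\partial\Pi$ lies in $X^k$. Let $\Pi^\circ$ be the poset $\partial\Pi$ without the element $\omega$. Apply
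lemma \ref{step} to $Y=\partial\Pi$. For $\gamma\neq1,\omega$ the complex $|Z_\gamma|$ is the whole simplex on the
non-empty set $D(\gamma)$. For $\gamma=\omega$ it is the boundary $S^{k-2}$ of the simplex on $[k]$, and
$\Pi^\circ=U_\omega\cup Z_\omega$. Therefore projection to the vertex $1$ and restriction to $Z_\omega$ give a map,
natural in $G$,
$$o_G:\ G(k+1,\emptyset)\simeq\lim_{\Pi^\circ}G\Phi\longrightarrow\Map(S^{k-2},G(k+1,\emptyset)).$$

\begin{defi}
Let $A$ be a Segal complex of finite length $k$. Put $c_0=(A^1)^{\otimes k+1}$, $G_0=\Map(c_0,A-)$ and
$$o(A)=o_{G_0}(\id):S^{k-2}\to\Map(c_0,c_0).$$
We say that $A$ satisfies the {\em permutohedron equation} if $o(A)$ is homotopic to a constant map.
\end{defi}
For $k=2$ the polytope $\Pi$ is a hexagon, and $o(A)$ is the pair of points $R_1R_2R_1$, $R_2R_1R_2$. For $k=3$ it is a
loop assembled from the eight hexagons and six squares of $\Pi$, as in Zamolodchikov's tetrahedron equation.

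\subsection{Main results}
The next theorem contains \cite[theorem 3.2.1]{da} as the invertible part of i)--iii) for $d=1$.

\begin{theo}\label{main}
Let $\cC$ be a monoidal $d$-category, $1\leq d\leq\infty$. Restriction gives equivalences between the $\infty$-categories
of
\newline
i) lax quasi-commutative monoids in $\cC$,
\newline
ii) Segal cosimplicial complexes of infinite length,
\newline
iii) Segal cosimplicial complexes of length $d+2$,
\newline
iv) (for $d<\infty$) Segal cosimplicial complexes of length $d+1$ satisfying the permutohedron equation.
\newline
Quasi-commutative monoids correspond to the complexes with invertible $R$, that is, to those satisfying the covering
condition.
\end{theo}
In iv) we mean a full subcategory: the null-homotopy is not part of the data.
\begin{proof}
Let $k\geq d+1$ and let $G:\cT_k\to\cS_{<d}$ invert $\cQ_0$. Every tree receives a morphism of $\cQ_0$ from some
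$(m,\emptyset)$, so it is enough to study $\ev=\ev_{(m,\emptyset)}$. By proposition \ref{res}, it is the projection from
the limit of the tower of maps
\begin{equation}\label{tower}
\lim_{U_\gamma^+}G\Phi\to\lim_{U_\gamma}G\Phi,\qquad\gamma\neq1,
\end{equation}
formed for $Y=X^k$, to the bottom of the tower. The complex $|Z_\gamma|$ contains the $(k-2)$-skeleton of the simplex on
the non-empty set $D(\gamma)$, so it is $(k-3)$-connected. If $k\geq d+2$, the right arrow in lemma \ref{step} is
therefore an equivalence. If $k=d+1$, it induces equivalences on path spaces, since those of $G(m,\emptyset)$ are
$(d-2)$-truncated; so it is a monomorphism. Hence the maps (\ref{tower}), and with them $\ev$, are monomorphisms for
$k\geq d+1$ and equivalences for $k\geq d+2$.

A functor which factors through $F$ inverts $\cQ_0$. So lemma \ref{desc} shows that
$\Fun^\otimes(\bV,\cC)\to\Fun^\otimes(\cT_k,\cC)$ is fully faithful for $k\geq d+1$, and that for $k\geq d+2$ its image
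consists of all Segal complexes. This proves the equivalence of i), ii) and iii).

Now let $k=d+1<\infty$ and let $A$ be a Segal complex of length $k$. Suppose that $A$ is in the image. Then $\ev$ is an
equivalence for $G_0$, so $\id$ extends to a point of $\lim_{X^k}G_0\Phi$, where $m=k+1$. Restrict this point to
$\partial\Pi$. The square of lemma \ref{step} for $Y=\partial\Pi$ and $\gamma=\omega$ shows that $o(A)$ is homotopic to a
constant map.

Conversely, suppose that $A$ satisfies the permutohedron equation. Let $G=\Map(c,A-)$ and let $m$ be arbitrary. We must
show that each monomorphism (\ref{tower}) is surjective on components. By lemma \ref{step} this means that for every
$\xi\in\lim_{U_\gamma\cup Z_\gamma}G\Phi$ the induced map $\xi_Z:|Z_\gamma|\to G(m,\emptyset)$ is homotopic to a constant.

The $d$-simplices missing from $|Z_\gamma|$ are the intervals $K=\{a+1,\dots,a+k\}\subset D(\gamma)$. Fix one, and put
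$b=m-a-k-1$. The proper faces of the cell $(K,\gamma)$ other than the vertex $\gamma$ form a copy of $\Pi^\circ$ inside
$U_\gamma\cup Z_\gamma$. On this copy $G\Phi$ is $G'\Phi$, where
$$G'=G\bigl((a,\emptyset)\otimes-\otimes(b,\emptyset)\bigr).$$
So the restriction of $\xi_Z$ to the boundary of the simplex $K$ is $o_{G'}(g)$, where $g:c\to(A^1)^{\otimes m}$ is the
value of $\xi$ at the shortest vertex of the cell. Since $A$ is monoidal, $h\mapsto(1\otimes h\otimes1)g$ is a natural
transformation $G_0\to G'$ sending $\id$ to $g$. By naturality
$$o_{G'}(g)\simeq(1\otimes o(A)\otimes1)\,g,$$
which is homotopic to a constant. Thus $\xi_Z$ extends over all the missing $d$-simplices. The enlarged complex contains
the $d$-skeleton of the simplex on $D(\gamma)$, so it is $(d-1)$-connected. As $G(m,\emptyset)$ is $(d-1)$-truncated,
$\xi_Z$ is homotopic to a constant. By lemma \ref{desc}, $A$ is in the image.

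The last assertion follows from corollary \ref{inv} and lemma \ref{cov}.
\end{proof}

\begin{theo}\label{main1}
Theorem \ref{main} holds for (lax) braided monoids and semi-cosimplicial complexes. The equivalence of i)--iv) also holds
for nearly commutative monoids and symmetric complexes.
\end{theo}
\begin{proof}
The proof of i)--iv) uses only statements established for all three choices of $\bV$, and corollary \ref{inv} covers the
braided case.
\end{proof}

\begin{cor}
The $\infty$-categorical localisation $\cT_\infty[\cQ_0^{-1}]$ is the ordinary category $\bV$.
\end{cor}
\begin{proof}
For $k=d=\infty$ we showed that $\ev$ is an equivalence for every $G$ inverting $\cQ_0$. Now use the non-monoidal part of
lemma \ref{desc}, whose proof applies to any target.
\end{proof}

The bound $d+2$ cannot be lowered, even under the covering condition.

\begin{theo}\label{sharp}
Let $1\leq d<\infty$. In each of the three cases there is a monoidal $d$-category containing a complex of length $d+1$
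which satisfies the covering condition and does not extend to a Segal complex of length $d+2$.
\end{theo}
\begin{proof}
Put $k=d+1$ and $m=k+1$. Let $h_d$ be the reflection of $\infty$-categories onto $d$-categories, which truncates the
mapping spaces. Both $h_d$ and localisation preserve finite products (see \cite[4.1.7]{ha} for the latter). So
$\cC=h_d(\cT_k[\cQ^{-1}])$ is monoidal, and the canonical functor $A:\cT_k\to\cC$ is a complex satisfying the covering
condition. Suppose that it has a Segal extension of length $k+1$. The extension inverts $\cQ$ by lemma \ref{cov}, so its
composite with $\Phi$ inverts all arrows of the contractible poset $\Pi$. Hence $A\Phi$ is equivalent to a constant functor
on $\partial\Pi\simeq S^d$. By the universal property of $\cC$, so is $H\Phi$ for every $H:\cT_k\to\cS_{<d}$ inverting
$\cQ$. We construct an $H$ for which this fails.

Let $Q$ be the category of the trees in $\cT_k$ with $m$ leaves and the bijective morphisms. The map
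$\Phi:S^d\to|Q|$ is not null-homotopic. Indeed, labelling the leaves of $\Phi(K,\gamma)$ by means of $|\gamma|$ lifts it
to the covering space formed by the trees with leaves labelled by $[m]$. The branches of a labelled tree give an ordered
partition of $[m]$ into at least two blocks. The resulting map from $\partial\Pi$ to the poset of such partitions is an
isomorphism, so the lift has a retraction.

Pull back to $|Q|$ the path fibration of the Postnikov truncation $\tau_{\leq d}|Q|$, and represent the result by a functor
$E$ from $Q$ to Kan complexes. The values of $E$ are non-empty and $(d-1)$-truncated, and $E$ sends all arrows to weak
equivalences. By the previous paragraph the fibration $E\Phi$ over $S^d$ has no section. For $T\in\cT_k$ put
$$H(T)=*\ \sqcup\ \coprod_{N}E(T|_N),$$
where $N$ runs over the $m$-element sets of leaves and $T|_N$ is the subtree they span. A morphism $f$ maps the summand
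$N$ to the summand $f(N)$ by $E(f|_N)$ if it is injective on $N$, and to $*$ otherwise. This defines a functor
$\cT_k\to\cS_{<d}$ inverting $\cQ$. On $\partial\Pi$ we have $H\Phi=*\sqcup E\Phi$. If this fibration were trivial, it would
have a section through a point of $E\Phi$. Since $S^d$ is connected, that would be a section of $E\Phi$, a contradiction.
\end{proof}

\section{Some examples}
The first two examples separate the conditions of theorem \ref{main} among vector spaces over a field $\Bbbk$. In the third
the complex is easy to write down, and the theorem supplies infinitely many coherences.

\begin{exam}Square-zero extensions can violate the equation.
\end{exam}
Let $A=\Bbbk\oplus V$ with $V^2=0$, and let $r$ be any endomorphism of $V\otimes V$. Define $R$ to be $r$ on $V\otimes V$
and the flip on the other summands of $A\otimes A$. All the relations of $\Vines^+$ involving $\mu$ or $\iota$ hold. So
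$A^2=A\otimes A$ is an algebra under $(\mu\otimes\mu)(1\otimes R\otimes1)$, and the maps $1\otimes\iota$, $\iota\otimes1$,
$\mu$ form a Segal complex of length 2 with operator $R$. It extends to a Segal complex of length 3 exactly when $r$
satisfies the Yang-Baxter equation. For $r=0$ and $V\neq0$ the extension exists and fails the covering condition.

\begin{exam}\label{hopf}Every Hopf algebra is lax quasi-commutative.
\end{exam}
Let $H$ be a Hopf algebra with antipode $S$. Write $\triangle^{(j)}:H\to H^{\otimes j}$ for the iterated coproduct,
$\triangle^{(0)}$ being the counit. We use the complex of \cite{da} with the order reversed: a monotone map
$f:[n]\to[n']$ acts by
$$h_1\otimes\dots\otimes h_n\mapsto\Bigl(\bigotimes_{i=1}^n\triangle^{(f(i)-f(i-1))}(h_i)\Bigr)\otimes1^{\otimes n'-f(n)},
\qquad f(0)=0.$$
The $n$-th Segal map is obtained from the previous one by tensoring with $H$ and composing with
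$x\otimes h\mapsto\sum x\triangle^{(n-1)}(h_{(1)})\otimes h_{(2)}$. Replacing $h_{(1)}$ by $S(h_{(1)})$ inverts this map,
so the complex is Segal. Its operator is the familiar one (compare \cite{wo}),
$$R(g\otimes h)=\sum g_{(1)}hS(g_{(2)})\otimes g_{(3)}.$$
It is invertible exactly when $g\otimes h\mapsto\sum g_{(1)}h\otimes g_{(2)}$ is, that is, when $S$ is bijective. Thus
Takeuchi's Hopf algebras with non-bijective antipode \cite{ta} fall under theorem \ref{main}, although their complexes
fail the covering condition.

\begin{exam}Thom spectra of loop maps are quasi-commutative.
\end{exam}
Let $G$ be a loop space, modelled by a simplicial group. The formula of example \ref{hopf}, with the diagonal as
coproduct, gives a complex $G^*$ in spaces satisfying the covering condition. Let $\xi:G\to{\rm Pic}$ be a map of monoids
to the space of invertible spectra. Since $[1]$ is terminal in $I_\infty$, the complex $G^*$ maps to the constant complex
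$G$, and so becomes a complex in spaces over ${\rm Pic}$. Its covering maps remain invertible there. The Thom spectrum
functor is monoidal \cite{abg}, so by theorem \ref{main} the ring spectrum $M\xi$ is quasi-commutative. In particular $B_n$
acts coherently on $M\xi^{\otimes n}$. The multiplication factors through the homotopy orbits of this action, because
$\Vines([n],[1])$ is a point. No double loop structure on $\xi$ is needed.

\section{Some applications}
Here we show that for groups the length of the complex does not have to grow with $d$. For discrete groups this was
observed in \cite{da}, and the corresponding operators are those of \cite{ess,lyz}.

Let $\cC$ be an $\infty$-category with finite limits, with the cartesian monoidal structure. A monoid $G$ is a {\em group}
if $(x,y)\mapsto(x,xy)$ is an equivalence. Formulas with elements refer to the homotopy category of $\cC$.

\begin{theo}\label{groups}
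Quasi-commutative groups in $\cC$ are equivalent, by restriction, to Segal cosimplicial complexes of length 2 whose first
component is a group. Every lax quasi-commutative group is quasi-commutative.
\end{theo}
\begin{proof}
Take such a complex of length 2, with $G=G^1$. Let $a,b:G\to G^2$ correspond to the elements $1,2\in[2]$, and let
$\sigma:G^2\to G$ be their common retraction. The map $(x,y)\mapsto a(x)b(y)$ is an equivalence. Let $q:G^2\to G$ be the
first component of its inverse. Then $(q,\sigma)$ sends $a(x)b(y)$ to $(x,xy)$, so it is an equivalence $G^2\to G\times G$.

Form the right Kan extension along $I_2\subset I_\infty$ in $\Mon(\cC)$. By image factorisation, the limit defining its
value at $[n]$ may be taken over the surjections out of $[n]$. These are the map $p:[n]\to[1]$ and the maps
$p_i:[n]\to[2]$ with $p_i^{-1}(1)=[i]$, $0<i<n$. So the extension exists, and
$$G^n=G^2\times_G\dots\times_GG^2\qquad(n-1\ \mbox{factors}).$$
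Consequently $(qp_1,\dots,qp_{n-1},p):G^n\to G^{\times n}$ is an equivalence. The composite of the Segal map with $p_i$
sends $(g_1,\dots,g_n)$ to $a(g_1\cdots g_i)\,b(g_{i+1}\cdots g_n)$. Its composite with the above equivalence is therefore
$$(g_1,\dots,g_n)\mapsto(g_1,\ g_1g_2,\ \dots,\ g_1\cdots g_n),$$
which is invertible. So the Kan extension is Segal.

Any other Segal extension maps to the Kan extension compatibly with the Segal maps, and so is equivalent to it. Hence, when
$G^1$ is a group, restriction and Kan extension are mutually inverse on Segal complexes.

Finally, every element $a(x)b(y)$ of $G^2$ is invertible, and $b(x)a(y)=(a(y^{-1})b(x^{-1}))^{-1}$. So $R$ is an
equivalence, and theorem \ref{main} gives both statements.
\end{proof}

\begin{rem}
Let $K$ be the fibre of $\sigma$ in any complex of groups of length 2. The map $(x,u)\mapsto a(x)u$ is an equivalence
$G\times K\to G^2$. Under it the Segal map becomes $(x,y)\mapsto(xy,\phi(y))$, where $\phi(y)=a(y)^{-1}b(y)$. So the complex
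is Segal exactly when $\phi:G\to K$ is an equivalence. For sets this is a bijective 1-cocycle, or equivalently a skew brace
\cite{gv}. Theorem \ref{groups} says that the same data for loop spaces give a fully coherent Yang-Baxter operator, with no
further conditions.
\end{rem}

\appendix
\section{Trees of arbitrary height}
We extend the truncation bound to trees of height $n\geq2$. The use of configuration spaces and of the Rezk nerve follows
\cite{ah,ce}; what we add is the estimate for bounded branches.

An {\em $n$-tree} on a finite set (an $n$-ordinal of \cite{ba}) is a linear order together with a {\em level} in $[n]$ for
each pair of distinct elements. For $a<b<c$ the level of $\{a,c\}$ must be the minimum of the levels of $\{a,b\}$ and
$\{b,c\}$. We write $a<_pb$ if $a<b$ and the level is $p$. A map $f$ is a morphism if $f(a)<_pf(b)$ implies that either
$a<_pb$ or $\{a,b\}$ has level less than $p$. Two elements lie on one {\em branch} if they are equal or have level greater
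than 1.

Let $\Omega_n^k$ be the category of $n$-trees whose branches have at most $k$ elements. It is equivalent to $\Delta\wr I$,
where $I$ is the category of non-empty $(n-1)$-trees with at most $k$ elements. By lemma \ref{env}, monoidal functors on
$\Omega_n^k$ are $I$-diagrams of monoids. We call them {\em covering $n$-complexes of length $k$} if they invert the class
$\cQ$ of bijective morphisms. For $n=2$ these are the cosimplicial complexes satisfying the covering condition.

Let $f:N\to N'$ be a map of finite sets and $T$ an $n$-tree on $N'$. Let $J(f,T)$ be the poset of $n$-trees $S$ on $N$ such
that $f:S\to T$ is a morphism, where $S\leq S'$ if the identity is a morphism $S\to S'$. Let $J^k(f,T)$ be its intersection
with $\Omega_n^k$. Both posets are closed downwards among all $n$-trees on $N$.

\begin{lem}\label{conf}
For $T\leq T'$ the inclusion $J(f,T)\subset J(f,T')$ is a weak equivalence. The inclusion $J^k(f,T)\subset J(f,T)$ has
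$(k-2)$-connected homotopy fibres.
\end{lem}
\begin{proof}
An injection $z:N\to\mathbb R^n$ determines an $n$-tree $t(z)$. The order is lexicographic, and the level of a pair is the
first coordinate in which it differs. Let $U(f,T)$ be the set of $z$ with $t(z)\in J(f,T)$, and let $U(f)$ be the set of all
maps $z:N\to\mathbb R^n$ injective on each fibre of $f$. Then $U(f,T)$ is the open subset of $U(f)$ given by the following
condition: if $f(a)<_pf(b)$, then either $z_a,z_b$ differ in one of the first $p-1$ coordinates, or $z_a^p<z_b^p$.

We claim that $U(f,T)\subset U(f)$ is a weak equivalence. Identify $N'$ with $[r]$ by the order of $T$. Let $U_0\subset U(f)$
be given by $z_a^j<z_b^j$ for all $j$ whenever $f(a)<f(b)$; it lies in $U(f,T)$. For $j=n,n-1,\dots,1$ in turn, add
$\lambda f(a)$ to each $z_a^j$, with $\lambda$ running from $0$ to a constant $\Lambda$. This homotopy preserves $U(f)$ and
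$U_0$, and for large $\Lambda$ it carries a given compact subset of $U(f)$ into $U_0$. For large $\Lambda$ it also keeps a
given compact subset of $U(f,T)$ inside $U(f,T)$. Indeed, the condition for $f(a)<_pf(b)$ is preserved by the moves with
$j\geq p$. After these $z_a^p<z_b^p$, and the remaining moves do not change this. So both $U(f)$ and $U(f,T)$ are weakly
equivalent to their subspace $U_0$, which proves the claim.

In particular each $U(\id,S)$ is weakly contractible, since $U(\id)=(\mathbb R^n)^N$. Let $J$ be a downward closed set of
$n$-trees on $N$. The open sets $U(\id,S)$, $S\in J$, cover $t^{-1}(J)$, and the $S\in J$ with $z\in U(\id,S)$ form a poset
with least element $t(z)$. An open cover indexed by a poset, in which these subposets are contractible, exhibits the space
as its homotopy colimit \cite[A.3.1]{ha}. So $|J|\simeq t^{-1}(J)$, naturally in $J$.

The first statement now follows from the claim. For the second, $t^{-1}(J^k(f,T))$ is obtained from the open set $U(f,T)$ by
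removing the loci where $k+1$ points share their first coordinate. These lie in finitely many linear subspaces of
codimension $k$. By general position the pair is $(k-1)$-connected.
\end{proof}

\begin{theo}
Let $n\geq2$ and $1\leq d<\infty$. In a monoidal $d$-category, restriction is an equivalence from covering $n$-complexes of
infinite length to covering $n$-complexes of length $d+2$. For every such $n$ and $d$ there is a monoidal $d$-category in
which this fails for length $d+1$.
\end{theo}
\begin{proof}
Put $k=d+2$. Let ${\cal N}_p^k$ be the classifying space of the category whose objects are chains $T_0\to\dots\to T_p$ in
$\Omega_n^k$ and whose morphisms are the natural transformations with components in $\cQ$. Define ${\cal N}_p^\infty$
likewise. By \cite{mg}, the space of functors from $\Omega_n^k[\cQ^{-1}]$ to an $\infty$-category $\cC$ is the space of maps
from the simplicial space ${\cal N}_\bullet^k$ to the complete Segal space of $\cC$. If $\cC$ is a $d$-category, the latter
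is $d$-truncated in each degree. We will show that each map ${\cal N}_p^k\to{\cal N}_p^\infty$ has $d$-connected fibres. Then
the monoidal functor
$$h_d(\Omega_n^k[\cQ^{-1}])\to h_d(\Omega_n^\infty[\cQ^{-1}])$$
is an equivalence. As $h_d$ and localisation preserve finite products, this gives the first statement.

Both spaces lie over the groupoid of chains of finite sets, so we may fix maps $f_i:N_i\to N_{i+1}$, $0\leq i<p$. Let
$f_p$ be the map to a point $N_{p+1}=*$. For an $n$-tree $T$ on $N_i$ define $H_i(T)$ by
$$H_0=*,\qquad H_{i+1}(T)=\colim_{S\in J(f_i,T)}H_i(S).$$
Define $H_i^k$ in the same way using $J^k$. The poset of compatible tuples $(T_0,\dots,T_p)$ is an iterated Grothendieck
construction, so the map to be studied is $H_{p+1}^k(*)\to H_{p+1}(*)$.

We prove by induction on $i$ that $H_i$ sends every relation $T\leq T'$ to an equivalence, and that $H_i^k(T)\to H_i(T)$ has
$d$-connected fibres. By the first hypothesis $H_i$ defines a fibration over the nerve of the poset of all $n$-trees on $N_i$.
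Its colimit over a subposet is the total space of the restricted fibration. So the first part of lemma \ref{conf} gives the
first claim for $H_{i+1}$. For the second claim consider
$$\colim_{J^k(f_i,T)}H_i^k\longrightarrow\colim_{J^k(f_i,T)}H_i\longrightarrow\colim_{J(f_i,T)}H_i.$$
The left map is a colimit of maps with $d$-connected fibres. The right map is a base change of
$|J^k(f_i,T)|\to|J(f_i,T)|$, whose fibres are $d$-connected by lemma \ref{conf}. Hence both maps, and their composite, have
$d$-connected fibres.

For the last statement repeat the proof of theorem \ref{sharp} with $\Omega_n^{d+1}$ in place of $\cT_{d+1}$, regarding
2-trees as $n$-trees with levels at most 2. The extension now inverts $\cQ$ by assumption. The rest of that proof uses only
the ordered partition into branches and the restriction of a tree to a subset of its leaves, and both are available for
every $n$.
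\end{proof}

\end{document}
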